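\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\newtheorem{theor}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\f}{\mathfrak f}
\newcommand{\h}{\mathfrak h}
\newcommand{\mJ}{\mathcal J}
\newcommand{\mM}{\mathcal M}
\newcommand{\mC}{\mathcal C}
\newcommand{\mR}{\mathcal R}
\newcommand{\e}{\varepsilon}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\begin{document}

\title{On flatness and the symmetry gap for rank 2 distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
E.~Cartan showed that a maximally nonholonomic rank $2$ distribution in $\R^5$ is flat exactly when its quartic invariant vanishes, and that otherwise it has at most $7$ symmetries. We prove the analogous statements for every $n\ge6$. A bracket generating rank $2$ distribution with $5$-dimensional cube on an $n$-dimensional manifold is locally equivalent to the distribution of the equation $z'=(y^{(n-3)})^2$ if and only if its generalized Wilczynski invariants vanish. This answers a question of Doubrov and Zelenko. It follows that a germ of such a distribution either is equivalent to this model, and has $2n-1$ symmetries, or has at most $2n-3$ symmetries. The last bound is sharp. Both results hold at every point, with no assumption on the class or on the small growth vector beyond the cube.
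\end{abstract}
\maketitle

\section{Introduction}

Let $D$ be a rank 2 distribution on an $n$-dimensional manifold $M$. Its powers are defined by $D^1=D$ and $D^{k+1}=D^k+[D,D^k]$. Two germs of distributions are equivalent if a germ of a diffeomorphism carries one to the other, and a symmetry of $D$ is a vector field whose flow preserves $D$. We always assume that
\begin{equation}\label{standing}
D\text{ is bracket generating and }\dim D^3(q)=5\text{ for all }q\in M,
\end{equation}
and we put $m=n-3$. Many examples come from underdetermined ODEs. The most important one is the distribution $D_0$ of the equation $z'=(y^{(m)})^2$. In the coordinates $(x,y_0,\dots,y_m,z)$, with $p=y_m$, it is spanned by
\begin{equation}\label{model}
X_0=\partial_x+\sum_{k=0}^{m-1}y_{k+1}\partial_{y_k}+p^2\partial_z\qquad\text{and}\qquad\partial_p .
\end{equation}
All germs of $D_0$ are equivalent. A germ equivalent to them is called \emph{flat}, and $D$ is flat if all its germs are.

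For $n=5$ the picture is due to Cartan \cite{cartan}. He constructed a canonical coframe and a binary quartic whose vanishing characterizes flatness. A flat germ has $14$ independent symmetries, and any other germ has at most $7$ (see \cite{KT} for the removal of a regularity assumption).

For $n\ge6$, Doubrov and Zelenko \cite{DZ} constructed a canonical frame on a $(2n-1)$-dimensional bundle for distributions of so-called maximal class. They deduced that there are at most $2n-1$ symmetries, with equality only in the flat case. Day and Zelenko \cite{DayZ} proved that the class is maximal at generic points of any distribution satisfying \eqref{standing}, so that these results apply near such points.

The construction of \cite{DZ} attaches a curve in a projective space to an abnormal extremal. The Wilczynski invariants of these curves are called the \emph{generalized Wilczynski invariants} of $D$. For $n=5$ there is just one, and it is Cartan's quartic \cite{zel}. When one of them is nonzero, Doubrov and Zelenko \cite{DZwil} lowered the bound to $2n-3$ and described the models attaining it. What remained was their question \cite[Section 6, footnote]{DZ}, \cite{DZvar}: \textbf{is a distribution flat if all its generalized Wilczynski invariants vanish?} The answer is positive for the distributions of the equations $z'=f(x,y,\dots,y^{(m)})$ \cite{DZvar}. To our knowledge the general case has been open, as has the existence of distributions with exactly $2n-2$ symmetries. For scalar ODEs the corresponding question has a negative answer; see \cite{DZvar}.

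In this paper we prove the following for all $n\ge6$.
\begin{itemize}
\item \emph{The generalized Wilczynski invariants of $D$ vanish if and only if the germ of $D$ at every point is flat} (Theorem \ref{flatthm}).
\item \emph{A non-flat germ has at most $2n-3$ independent symmetries, and this bound is sharp} (Theorem \ref{gapthm}).
\end{itemize}
Thus the value $2n-2$ never occurs, and the models of \cite{DZwil} are submaximally symmetric among all distributions satisfying \eqref{standing}.

The vanishing of the invariants survives passage to a limit. In Section \ref{symbolsec} we use this to determine the symbol of $D$, by a sequence of degenerations of nilpotent Lie algebras. In Section \ref{weightsec} we show that a second, anisotropic, limit of $D$ is flat as well. The space of abnormal extremals carries a contact $GL(2,\R)$-structure, and in Section \ref{framesec} the second limit and the Jacobi identity force its curvature to vanish. Section \ref{flatsec} rules out singular points, and Section \ref{gapsec} treats symmetries.

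Several ingredients come from earlier work. Passage to the symbol was used for the problem of maximal class in \cite{DayZ} and in the work quoted there. Iterated Cartan prolongations of $D$ and their symbols are studied in \cite{DDZ}. Our degeneration to a Borel-fixed ideal imitates generic initial ideals in commutative algebra. The link between flatness and spectra forming an arithmetic progression is taken from \cite{DZwil}. The normalization in Section \ref{framesec} is an instance of Tanaka's procedure \cite{tan}.

\section{Abnormal extremals and Wilczynski invariants}

From now on $m\ge3$ and $d=2m-1$. We first recall, in projectivized form, the constructions of \cite[Sections 2--4]{DZ}.

Let $\mM=\mathbb P\bigl((D^2)^\perp\setminus(D^3)^\perp\bigr)$, with projection $\pi:\mM\to M$. We use the same letter for a covector and for its class. The manifold $\mM$ carries the characteristic line distribution $\mC$, whose leaves are the \emph{abnormal extremals}. If $X,Y$ is a local basis of $D$, then $\pi_*\mC(\lambda)$ is spanned by
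\begin{equation}\label{char}
\lambda([Y,[X,Y]])\,X-\lambda([X,[X,Y]])\,Y .
\end{equation}
In particular, every nonzero vector of $D$ is the velocity of a projected extremal. A curve in $(D^2)^\perp\setminus(D^3)^\perp$ over a horizontal curve with velocity $aX+bY\ne0$ represents an extremal if and only if, after rescaling, it satisfies the \emph{adjoint equation}
\begin{equation}\label{adjoint}
\tfrac{d}{dt}\lambda(U)=\lambda\bigl(a[X,U]+b[Y,U]\bigr)\quad\text{for all vector fields }U .
\end{equation}

The local leaf space $N$ of $\mC$ is a contact manifold of dimension $2m+1$. Its contact hyperplane $W_\gamma$ at an extremal $\gamma$ has a symplectic form $\sigma$, defined up to a factor. A symmetry $K$ of $D$ induces a contact vector field on $N$, and $\lambda(K)$ is constant along the extremals normalized by \eqref{adjoint}.

Put $\mJ=\pi_*^{-1}D$. Along $\gamma$, the spaces $\mJ(\lambda)/\mC(\lambda)$ form a curve $J(\lambda)$ of Lagrangian subspaces of $W_\gamma$, the \emph{Jacobi curve}. Let $J^{(i)}$ be its $i$th osculating space and let $J_{(i)}$ be the skew complement of $J^{(i)}$. The space $J_{(1)}$ corresponds to $\mC\oplus\ker\pi_*$. The space $J^{(i)}$ corresponds to $\pi_*^{-1}\Delta_i$, where $\Delta_i\subset\ker\lambda$ is spanned by the sections of $D$ along $\pi(\gamma)$ and their Lie derivatives of order at most $i$ along the time-dependent field $aX+bY$. Thus
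\[
\Delta_0=D,\qquad\Delta_1=D^2,\qquad\Delta_2=D^3\cap\ker\lambda,\qquad\dim\Delta_{i+1}\le\dim\Delta_i+1 .
\]

A point $\lambda$ is \emph{regular} if $\dim\Delta_m=m+2$, that is, if $J^{(m)}(\lambda)=W_\gamma$. The regular points form an open set $\mR_D$, and $D$ has \emph{maximal class} at the points of $\pi(\mR_D)$. On $\mR_D$ the lines $J_{(m-1)}(\lambda)$ form a curve in $\mathbb PW_\gamma$ whose osculating flag consists of all the spaces $J_{(i)}$ and $J^{(i)}$. Its Wilczynski invariants $\mathcal W_4,\mathcal W_6,\dots,\mathcal W_{2m}$ are the generalized Wilczynski invariants of $D$. Here $\mathcal W_k$ is a homogeneous polynomial of degree $k$ on $\mC(\lambda)$. They all vanish on an arc if and only if the arc lies on a rational normal curve \cite{wil,DZwil}.

We call $D$ \emph{$W$-flat} if all $\mathcal W_k$ vanish on $\mR_D$. We do not require $\mR_D$ to be nonempty. The distribution $D_0$ is $W$-flat \cite[Section 6]{DZ}.

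\begin{lemma}\label{limit}
If a distribution satisfying \eqref{standing} is a $C^\infty$-limit of $W$-flat distributions, then it is $W$-flat.
\end{lemma}
\begin{proof}
Regularity is an open condition on $\lambda$ and a finite jet of $D$. Where it holds, the $\mathcal W_k$ are continuous functions of these data.
\end{proof}

\begin{lemma}\label{invariant}
If $D$ is $W$-flat, then an abnormal extremal containing a regular point consists of regular points.
\end{lemma}
\begin{proof}
Let $\lambda$ be an endpoint of an arc of regular points. The $m$-dimensional osculating spaces of a rational normal curve form a compact embedded curve in the Grassmannian. On the closure of the arc, $J$ takes values in one such curve. The velocity of $J$ never vanishes, since $\Delta_1\ne\Delta_0$. So the jet of $J$ at $\lambda$ is the jet of a regular parameterization of that curve, and $J^{(m)}(\lambda)=W_\gamma$.
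\end{proof}

\begin{lemma}\label{bony}
Let $M$ be connected and let $\Sigma\subset M$ be closed, with $\Sigma\ne\emptyset,M$. Then there are $q\in\Sigma$ and a nonempty open cone in $D(q)$ such that every smooth curve leaving $q$ with velocity in this cone lies outside $\Sigma$ for small $t>0$.
\end{lemma}
\begin{proof}
Consider coordinate balls whose interiors miss $\Sigma$. If a vector field is tangent to each such ball at the points where the ball touches $\Sigma$, then its flow preserves $\Sigma$ \cite[Section 2]{bony}. By the Chow--Rashevskii theorem this cannot hold for all sections of $D$. So $D$ is transversal to some ball at a point $q\in\Sigma$. Take the vectors pointing into the ball.
\end{proof}

We also need the standard nilpotent approximation (cf.\ \cite{bel}).

\begin{lemma}\label{approx}
Let $U_1,\dots,U_n$ be a frame near $q$, with positive integer weights $w_i$. Suppose that $[U_i,U_k]=\sum c_{ik}^lU_l$, where $c_{ik}^l\equiv0$ for $w_l>w_i+w_k$. Write the frame $U_i^\e=\e^{w_i}U_i$ in its own exponential coordinates at $q$. As $\e\to0$, it converges in $C^\infty$ to the left-invariant frame of a nilpotent group, with structure constants $c^l_{ik}(q)$ for $w_l=w_i+w_k$ and $0$ otherwise.
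\end{lemma}
\begin{proof}
In these coordinates the structure functions are $\e^{w_i+w_k-w_l}c_{ik}^l(\e^{w_1}x_1,\dots,\e^{w_n}x_n)$, and they converge to the stated constants. The dual coframe is recovered from the structure functions by a linear ODE along rays.
\end{proof}

\section{The symbol of a $W$-flat distribution}\label{symbolsec}

The symbol will be found by induction. For this we need a family of algebras that includes the symbols of Cartan prolongations of $D$.

Fix $j$ with $0\le j\le m-2$, and put $r=2j+3$ and $s=m+j+1$. Let $\g=\bigoplus_{k\ge1}\g_k$ be a graded Lie algebra of dimension $n+j$, generated by a plane $\g_1$. For a basis $X,Z$ of $\g_1$ put
\[
Z_k=(\ad X)^{k-1}Z,\qquad\eta=[Z,Z_{r-1}].
\]
We say that $\g$ has \emph{level $j$}, and that the basis is \emph{adapted}, if
\begin{equation}\label{level}
[Z_a,Z_b]=0\ \text{ for }a+b<r,\qquad Z_r\text{ and }\eta\text{ are linearly independent}.
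\end{equation}
Then $\g_k=\R Z_k$ for $2\le k<r$, and $\g_r=\langle Z_r,\eta\rangle$. Applying $\ad X$ to \eqref{level} we get
\begin{equation}\label{heis}
[Z_i,Z_{r-i}]=(-1)^{i+1}\eta,\qquad1\le i\le r-1 .
\end{equation}
Let $\f_j$ be the algebra with basis $X,Z_1,\dots,Z_s,\eta$ whose only nonzero brackets are \eqref{heis} and $[X,Z_k]=Z_{k+1}$, $k<s$. It has level $j$. The fields \eqref{model} generate $\f_0$.

Let $G$ be the simply connected group of $\g$, and let $\h=\langle Z_1,\dots,Z_j\rangle$. By \eqref{level}, $\h$ is abelian and preserves the space $\h+\langle X,Z_{j+1}\rangle$. This space therefore defines a $G$-invariant rank 2 distribution $D_\g$ on the $n$-dimensional manifold $G/\exp\h$. Its square adds $Z_{j+2}$, and its cube adds $Z_{j+3}$ and $\eta$. So $D_\g$ satisfies \eqref{standing}. We call $\g$ $W$-flat if $D_\g$ is.

The substitution $X\mapsto X+pZ$ fixes $\eta$ and the $Z_k$ with $k<r$, and replaces $Z_r$ by $Z_r+p\eta$. So it gives another adapted basis and the same $D_\g$.

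We record the relations in degree $r+1$. Put $b_i=(-1)^{i+1}[Z_i,Z_{r+1-i}]$. Applying $\ad X$ to \eqref{heis} gives $b_i-b_{i+1}=[X,\eta]$, while $b_{j+2}=0$. For $j\ge1$ the element $Z$ commutes with $Z_{j+1}$ and $Z_{j+2}$, and hence with $\eta$. Thus
\begin{gather}
[Z,Z_r]=(j+1)[X,\eta],\qquad[Z,\eta]=0\ \text{ if }j\ge1,\label{rel}\\
\bigl(\ad(X+pZ)\bigr)^rZ=Z_{r+1}+(j+2)p\,[X,\eta]+p^2[Z,\eta].\label{quad}
\end{gather}
In particular, the coefficients of \eqref{quad} span $\g_{r+1}$.

\begin{prop}\label{symbol}
A $W$-flat algebra of level $j$ is isomorphic to $\f_j$ as a graded algebra.
\end{prop}

\begin{proof}
We use downward induction on $j$. For $j=m-2$ we have $\dim\g=r+2$, so $\g=\f_j$. Let $j<m-2$. Then $\g_{r+1}\neq0$.

\smallskip
\textbf{Step 1:} \emph{$\dim\g_k=1$ for $r<k\le s$, and $\g_k=0$ for $k>s$.}

Write $\g$ as the quotient of a free nilpotent algebra on $X,Z$ by a graded ideal $I$. Regard $I$ as a point of a product of Grassmannians. Apply the automorphisms $X\mapsto X+pZ$, $Z\mapsto Z$ to $I$ and let $p\to\infty$. The limit exists, because the orbit is an algebraic curve, and it is fixed by these automorphisms. To this limit apply $X\mapsto X$, $Z\mapsto cZ$ and let $c\to0$. The second group normalizes the first, so the resulting ideal $I'$ is fixed by both groups. The part of $I$ in degrees at most $r$ does not move.

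The quotient $\g'$ by $I'$ is therefore an algebra of level $j$, with $\dim\g'_k=\dim\g_k$ for all $k$. In a basis complementary to the limiting ideal, the structure constants converge. Hence so do the distributions, and $\g'$ is $W$-flat by Lemma \ref{limit}, applied twice. Moreover, $\g'$ is bigraded by the degrees in $X$ and $Z$, and it has a derivation $\delta$ with $\delta X=Z$ and $\delta Z=0$. In $\g'$ we have $Z_{r+1}\ne0$. Otherwise, applying $e^{p\delta}$, we would find that \eqref{quad} vanishes for all $p$, and so $\g'_{r+1}=0$.

Let $\g''=\R\delta\ltimes\g'$, graded by $\deg X=\deg\delta=1$ and $\deg Z=2$. It is generated by $X$ and $Z''=-\delta$, and $Z''_{k+1}=Z_k$ for $k\ge1$. We have $\delta Z_k=0$ for $k<r$ and $\delta Z_r=\eta$. The elements $Z_{r+1}$ and $\eta$ are nonzero and have different bidegrees. Hence $\g''$ has level $j+1$, with adapted basis $X,Z''$. Its subalgebra $\h''$ is $\R\delta+\h$, so $D_{\g''}=D_{\g'}$. By induction $\g''\cong\f_{j+1}$.

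In $\f_{j+1}$ the centralizer of the degree 2 part in the degree 1 part is the line of the second standard generator. So $Z''$ spans this line and $X$ is transversal to it. It follows that $Z''_k\neq0$ for $k\le s+1$. Thus $X,Z_1,\dots,Z_s,\eta$ are nonzero in $\g'$. They have distinct bidegrees and their number is $n+j$, so they form a basis. This proves the claim.

\smallskip
\textbf{Step 2:} \emph{reduction to two cases.}

Since $\g_{r+1}$ is a line, the adapted basis can be chosen so that one of the following holds:
\begin{itemize}
\item[(A)] $Z_{r+1}=[Z,\eta]=0$ and $[X,\eta]\ne0$;
\item[(B)] $[X,\eta]=[Z,\eta]=[Z,Z_r]=0$ and $Z_{r+1}\ne0$.
\end{itemize}
For $j\ge1$ the polynomial \eqref{quad} has degree at most one. If it has a root $p$, we replace $X$ by $X+pZ$ and get (A). Otherwise (B) holds.

For $j=0$ every basis is adapted, and \eqref{quad} comes from a nonzero quadratic form on $\g_1$. If this form is degenerate, we take $Z$ in its kernel and get (B). Otherwise we take $X$ and $Z$ isotropic and get (A). This may require complexifying $\g$, which is harmless. Indeed, the invariants of a left-invariant distribution are rational in the covector, so the complexification is $W$-flat, and the rest of the proof is valid in the holomorphic category.

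Suppose that (B) holds and $[Z,\g_k]=0$ for all $k>r$. Then $X,Z_1,\dots,Z_s,\eta$ is a basis and $\eta$ is central. The identity $[Z_{a+1},Z_b]=[X,[Z_a,Z_b]]-[Z_a,Z_{b+1}]$ shows, by induction on $a$, that $[Z_a,Z_b]=0$ for $a+b\ne r$. So $\g\cong\f_j$.

If (B) holds and $[Z,\g_{k_0}]\ne0$ for some $k_0>r$, we replace $X$ by a suitable $X+pZ$ so that $[X,\g_{k_0}]=0$. This preserves (B). It remains to exclude this case and case (A).

Let $\zeta_{r+1}$ be $[X,\eta]$ in case (A) and $Z_{r+1}$ in case (B). For $r<k<s$ put $\zeta_{k+1}=[X,\zeta_k]$ if this bracket is nonzero, and $\zeta_{k+1}=[Z,\zeta_k]$ otherwise. Replace $Z$ by $\e Z$ in all these definitions and let $\e\to0$. The matrices of the two generators in the adjoint representation converge, and hence so do all structure constants. The only effect is that $[Z,\zeta_k]$ becomes zero whenever $[X,\zeta_k]\ne0$. By Lemma \ref{limit} we may replace $\g$ by this limit.

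Now $\g$ is bigraded, and for $r<k<s$ exactly one of $X,Z$ maps $\zeta_k$ to $\zeta_{k+1}$, while the other annihilates it. In case (B), $Z$ is used at least once.

\smallskip
\textbf{Step 3:} \emph{a homogeneous extremal.}

Define numbers $w,\nu$ and covectors $\lambda(t)\in\g^*$, for $t$ near $1$, by the table below. Let $\lambda(t)$ vanish on $\g_k$ for $k\ne r,r+1$.
\[
\begin{array}{c|cc|ccc}
&w&\nu&\lambda(Z_r)&\lambda(\eta)&\lambda(\zeta_{r+1})\\\hline
\text{(A)}&-j-1&0&-t^{-j-1}&t&1\\
\text{(B)}&2&r+2&-t&1&-1
\end{array}
\]
Put $\xi(t)=X+t^{w-1}Z$, and let $g(t)\in G$ solve $g^{-1}\dot g=\xi$. Using \eqref{rel} one checks that $\dot\lambda(v)=\lambda([\xi,v])$ for all $v\in\g$. This is the adjoint equation in the left trivialization. The covector $\lambda(t)$ annihilates $X,Z_1,\dots,Z_{j+2}$ but not $\eta$. So it defines an abnormal extremal $\gamma$ of $D_\g$.

This extremal is regular. Indeed, modulo $\h+\langle X,Z_{j+1}\rangle$, the space $\Delta_m$ is spanned by the vectors $(\frac d{dt}+\ad\xi)^kZ_{j+1}$, $1\le k\le m$. Their components of highest degree are $(\ad\xi)^kZ_{j+1}\in\g_{j+1+k}$. These are nonzero by \eqref{quad} and Step 2, because both coefficients of $\xi$ are nonzero.

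Let $A$ be the derivation of $\g$ with $AX=X$ and $AZ=wZ$. Then
\[
e^{\tau A}\xi(t)=e^\tau\xi(e^\tau t),\qquad\lambda(t)\circ e^{-\tau A}=e^{-\nu\tau}\lambda(e^\tau t).
\]
Hence the automorphisms $e^{\tau A}$ of $G$, followed by suitable left translations, form a local one-parameter group $\Phi_\tau$ of symmetries of $D_\g$ with $\Phi_\tau(g(t))=g(e^\tau t)$. This group preserves $\gamma$. Let $B$ be the generator of its action on $T_\gamma N$.

The operator $B$ acts by $\nu$ on $T_\gamma N/W_\gamma$, so it is conformally symplectic on $W_\gamma$ with factor $\nu$. It also preserves a rational normal curve in $\mathbb PW_\gamma$. So $B|_{W_\gamma}$ lies in an irreducibly acting $\mathfrak{gl}_2$, and for some $\theta\in\mathbb C$ its eigenvalues are
\begin{equation}\label{AP}
\tfrac\nu2+\bigl(i-\tfrac d2\bigr)\theta,\qquad0\le i\le d .
\end{equation}

Infinitesimal left translations give a $\Phi_\tau$-equivariant map $\g\to T_\gamma N$. We claim that it is injective. Let $v$ lie in the kernel and put $v(t)=\operatorname{Ad}_{g(t)}^{-1}v$. Then $v(t)\in\h+\R\xi(t)$ and $\dot v=-[\xi,v]$. So the component of $v(t)$ of highest degree commutes with $\xi(t)$. Since $\ad\xi$ is injective on $\g_k$ for $2\le k\le j$, we get $v(t)\in\g_1$. Then $v(t)$ is constant and proportional to every $\xi(t)$, so it is zero.

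The generator of the action of $\Phi_\tau$ on $\g$ differs from $A$ by an inner derivation, which raises degrees. It therefore has the same eigenvalues as $A$. We conclude that \emph{the eigenvalues of $A$ different from $\nu$ occur in \eqref{AP}, with at least the same multiplicities}.

In case (A), both $X$ and $Z_{j+3}$ have eigenvalue $1$. So $\theta=0$, and all the numbers \eqref{AP} equal $\nu/2=0$. This is a contradiction.

In case (B), the eigenvalues $1$ and $2$ occur in \eqref{AP}, so $\theta$ is real and $|\theta|\le1$. Hence the numbers \eqref{AP} do not exceed $(\nu+d)/2=s+1$. But $\zeta_{r+1}$ has eigenvalue $r+2$. Each further step adds $1$ or $2$, and at least one step adds $2$. So $\zeta_s$ has eigenvalue at least $s+2>\nu$. This contradiction completes the proof.
\end{proof}

\section{The weighted approximation}\label{weightsec}

Let $D$ be $W$-flat. In this section we work on the open dense set of \emph{equiregular} points, where all the numbers $\dim D^k$ are locally constant. There the symbol $\bigoplus D^k/D^{k-1}$ has level $0$. It is $W$-flat by Lemmas \ref{approx} and \ref{limit}, and so it is isomorphic to $\f_0$.

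The quadratic form \eqref{quad} of the symbol has rank one, and its kernel is a smooth line subbundle $\mathcal L\subset D$. Choose a local basis $X,Y$ of $D$ with $Y$ spanning $\mathcal L$, and put
\begin{equation}\label{frame}
Y_k=(\ad X)^kY\quad(0\le k\le m),\qquad\eta=[Y_0,Y_1].
\end{equation}
The fields $X,Y_0,\dots,Y_m,\eta$ form a frame. It induces a standard basis of $\f_0$ in each symbol, with $Y_k=Z_{k+1}$.

\begin{lemma}\label{regular}
A point $\lambda$ is regular if and only if $\lambda(\eta)\ne0$, that is, if and only if $\pi_*\mC(\lambda)\neq\mathcal L$. If $\lambda(\eta)=0$, then $\Delta_3=\Delta_2$.
\end{lemma}
\begin{proof}
By \eqref{char} the velocity is $aX+bY$, with $a=\lambda(\eta)$ and $b=-\lambda(Y_2)$. For $3\le k\le m$ the $k$th derivative of $Y$ equals $a^kY_k$ modulo $D^k$. So $\lambda$ is regular if $a\ne0$. If $a=0$, then $[Y,D^3]\subset D^3$ gives $\Delta_3\subset D^3\cap\ker\lambda=\Delta_2$.
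\end{proof}

\begin{prop}\label{weighted}
Give $X,Y_k,\eta$ the weights $2,\ 2k+1,\ 4$. Then Lemma \ref{approx} applies to this frame, and the limit algebra is $\f_0$.
\end{prop}
\begin{proof}
Assign to $X,Y_k,\eta$ the bidegrees $(1,0),(k,1),(1,2)$. Assign to $c_{ik}^l$ the bidegree $(\alpha,\beta)=\deg U_i+\deg U_k-\deg U_l$. Then $w_i+w_k-w_l=2\alpha+\beta$. The structure constants of $\f_0$ have bidegree $(0,0)$. Every other nonzero structure function has $\alpha+\beta\ge1$, because the symbol is $\f_0$.

We have $\beta\le2$, except for the coefficient of $X$ in $[Y_k,\eta]$, whose bidegree is $(k,3)$. So $2\alpha+\beta\ge0$ in all cases, and Lemma \ref{approx} applies. Equality holds only in the bidegrees $(0,0)$ and $(-1,2)$. Hence the limit algebra has the brackets of $\f_0$ together with
\[
[Y_k,\eta]=c_kY_{k+2},\qquad0\le k\le m-2 .
\]
Applying $\ad X$ to these relations shows that all $c_k$ equal $c_0$.

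Take $\lambda\in(D^2)^\perp$ with $\lambda(\eta)=0$ and $\lambda(Y_2)=1$. By \eqref{adjoint}, the derivative of $\lambda(\eta)$ along the extremal at this point is $-\lambda([Y,\eta])=-c_0$. By Lemmas \ref{invariant} and \ref{regular}, $\lambda(\eta)$ remains zero along this extremal. So $c_0=0$.
\end{proof}

\section{The canonical frame over the space of extremals}\label{framesec}

Let $V_l$ be the irreducible $SL(2,\R)$-module of dimension $l+1$. Let $V=V_d$, with the natural action of $GL(2,\R)$. Choose a basis $e_0,\dots,e_d$ of $V$, with $e_i$ of weight $d-2i$, and nilpotent elements $E,F\in\mathfrak{sl}_2$ such that
\[
Ee_i=e_{i+1},\qquad Fe_i=i(d+1-i)e_{i-1}.
\]
The invariant symplectic form is $\omega(e_a,e_b)=(-1)^a\delta_{a+b,d}$. The vectors $e(x)=e^{xE}e_0$ parameterize a rational normal curve $\Gamma\subset\mathbb PV$, whose stabilizer in $GL(V)$ is $GL(2,\R)$.

Let $D$ be $W$-flat, let $O\subset\mR_D$ be a flow box of $\mC$, and put $N=O/\mC$. For $\gamma\in N$ the curve $J_{(m-1)}$ lies on a rational normal curve $\Gamma_\gamma\subset\mathbb PW_\gamma$. The isomorphisms $V\to W_\gamma$ carrying $\Gamma$ to $\Gamma_\gamma$ form a principal $GL(2,\R)$-bundle $P\to N$.

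These isomorphisms are conformally symplectic. Indeed, the osculating hyperplane of $\Gamma_\gamma$ at a point is the skew complement of that point. So $\sigma(e(x),e(y))$ is divisible by $(x-y)^d$, and it is a constant multiple of this polynomial for degree reasons.

Choose a principal connection on $P$ and a line field on $N$ transversal to the contact distribution. Each $u\in V$ defines a horizontal vector field $u^*$ on $P$, and each $A\in\mathfrak{gl}_2$ defines a fundamental field $A^*$. We have $[A^*,u^*]=(Au)^*$. There is a unique horizontal field $\eta^*$ over the chosen line field such that
\begin{equation}\label{structure}
\begin{aligned}
{}[u^*,v^*]&=\omega(u,v)\,\eta^*+T(u,v)^*+R(u,v)^*,\\
[\eta^*,u^*]&=a(u)\,\eta^*+S(u)^*+K(u)^*,
\end{aligned}
\end{equation}
where $T,S$ take values in $V$ and $R,K$ take values in $\mathfrak{gl}_2$.

We may replace $u^*$ by $u^*+\varphi(u)^*$, and $\eta^*$ by $\eta^*+v_0^*+B^*$. Here $\varphi,v_0,B$ are equivariant functions with values in $\Hom(V,\mathfrak{gl}_2)$, $V$ and $\mathfrak{gl}_2$. This adds to $T$ the map
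\[
\partial(\varphi,v_0)(u,v)=\varphi(u)v-\varphi(v)u-\omega(u,v)v_0 .
\]
Once $\varphi$ and $v_0$ are fixed, the term $B^*$ adds $-\omega\otimes B$ to $R$.

\begin{lemma}
The map $\partial$ is injective.
\end{lemma}
\begin{proof}
Its kernel is a submodule with odd weights, so it suffices to consider elements of weight $-1$. For these, $\varphi(e_{m-2})\in\R F$, $\varphi(e_{m-1})$ is diagonal, $\varphi(e_m)\in\R E$, and all other $\varphi(e_i)$ vanish. Evaluate $\partial(\varphi,v_0)=0$ on the pairs $(e_{m-2},e_d)$, $(e_m,e_0)$, $(e_{m-1},e_0)$ and $(e_{m-1},e_d)$. Since $m\ge3$, this gives $\varphi=0$. Then $v_0=0$.
\end{proof}

Fix an invariant complement to the image of $\partial$. We require $T$ to lie in it, and $R$ to vanish on the invariant line of $\Lambda^2V$. These conditions determine the fields $u^*$ and $\eta^*$ uniquely. They give the \emph{canonical frame} on $P$.

We say that an equivariant function on $P$ has \emph{degree $k$} if it is multiplied by $c^k$ when the isomorphism $V\to W_\gamma$ is multiplied by $c$. Thus $T$ has degree $1$, while $R$, $S$ and $\nabla T:u\mapsto u^*T$ have degree $2$.

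\begin{lemma}\label{slope}
Let $I$ be an irreducible component of $T$, $R$, $S$ or $\nabla T$, of type $V_l$ and degree $k$. If $l\ge2k$, then $I=0$.
\end{lemma}
\begin{proof}
Let $\lambda\in O$ lie on $\gamma$, and put $q=\pi(\lambda)$. Let $\rho:V\to W_\gamma$ be a point of $P$ with $\rho(e_0)\in J_{(m-1)}(\lambda)$. The curve $t\mapsto\rho(e(t))$ gives a parameterization of $\gamma$ near $\lambda$, and hence a vector $\mathbf x\in\pi_*\mC(\lambda)$. The vector $\rho(e_{m-1})$ gives an element $\mathbf y$ of $J/J_{(1)}=D(q)/\R\mathbf x$.

The triple $(\lambda,\mathbf x,\mathbf y)$ determines $\rho$ up to $\exp(\R F)$. So the coordinate of $I(\rho)$ that is invariant under $\exp(\R F)$ is a function $I^+(\lambda,\mathbf x,\mathbf y)$. The change $e_i\mapsto cb^{d-2i}e_i$ multiplies $\mathbf x$ by $b^{-2}$, $\mathbf y$ by $cb$, and $I^+$ by $c^kb^l$. Thus
\begin{equation}\label{homog}
I^+(\lambda,\alpha\mathbf x,\beta\mathbf y)=\alpha^{(k-l)/2}\beta^kI^+(\lambda,\mathbf x,\mathbf y),\qquad\alpha,\beta>0 .
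\end{equation}
The construction of $I^+$ uses finitely many differentiations and algebraic operations. So, near a regular point, $I^+$ depends continuously on the $W$-flat distribution $D$ in the $C^\infty$ topology.

Suppose that $q$ is equiregular, and use the frame \eqref{frame}. By Lemma \ref{regular} we have $\lambda(\eta)\ne0$, and we may take $\mathbf x=X+b_0Y$ for some $b_0\in\R$. Rescale the frame as in Proposition \ref{weighted}. Then $D$ converges to the left-invariant distribution of $\f_0$.

The weight of $\eta$ is $4$, and the weights of $Y_2,\dots,Y_m$ are at least $5$. So $\lambda$ converges projectively to the covector $\lambda_0$ dual to $\eta$, which is regular. Also $\e^2\mathbf x=X^\e+\e b_0Y^\e$ and $\e Y=Y^\e$ converge to the generators $X,Y$ of $\f_0$. By \eqref{homog},
\[
\e^{2k-l}I^+(\lambda,\mathbf x,Y)=I^+(\lambda,\e^2\mathbf x,\e Y)\longrightarrow I^+_{\f_0}(\lambda_0,X,Y).
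\]
The limit is zero. Indeed, the automorphism $X\mapsto X$, $Y\mapsto2Y$ of $\f_0$ fixes the class of $\lambda_0$ and multiplies this number by $2^k$.

Since $l\ge2k$, we get $I^+=0$ over equiregular points, and then on all of $O$ by continuity. For fixed $\gamma$, the function $I^+$ gives the values of the binary form $I$ on an arc of $\Gamma_\gamma\cong\R P^1$. Hence $I=0$.
\end{proof}

The next lemma describes the only part of $T$ that survives.

\begin{lemma}\label{torsion}
The module $V_1$ occurs at most once in $\Hom(\Lambda^2V,V)$. If $T\neq0$ is an $E$-invariant element of weight $-1$, then $T(e_0,e_b)=\tau_be_{b-m+1}$, where $\tau_b=0$ for $b<m-1$ and, up to a common nonzero factor,
\begin{equation}\label{tau}
\tau_{m-1+i}=(m-1+i)!\,(2m-1-i)!\cdot
\begin{cases}
\binom{m-1}{i-1},&m\text{ odd},\\[2pt]
2\binom{m-1}{i}+\binom{m-1}{i-1},&m\text{ even},
\end{cases}
\end{equation}
for $0\le i\le m$.
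\end{lemma}
\begin{proof}
By weights, $T(e_a,e_b)$ is a multiple of $e_{a+b-m+1}$. Consider the polynomial
\[
\Theta(x,y,z)=\omega\bigl(T(e(x),e(y)),e(z)\bigr).
\]
It is translation invariant, homogeneous of degree $3m-2$, and of degree at most $2m-1$ in each variable. Write it as a polynomial in $x-y$ and $z-y$. The bound on its degree in $z$ shows that it is divisible by $(x-y)^{m-1}$. The same argument applies to the other two differences.

So $\Theta$ is the product of $\bigl((x-y)(y-z)(z-x)\bigr)^{m-1}$ and a translation invariant linear form. Since $\Theta$ is skew in $x,y$, this form is proportional to $x-y$ for odd $m$, and to $2z-x-y$ for even $m$. This proves uniqueness. Finally,
\[
\Theta(0,y,z)=(yz)^{m-1}\sum_{i=0}^m\frac{\tau_{m-1+i}\,(-y)^iz^{m-i}}{(m-1+i)!\,(2m-1-i)!},
\]
and comparing coefficients gives \eqref{tau}.
\end{proof}

\begin{prop}\label{curv}
The functions $T,R,a,S,K$ of the canonical frame vanish.
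\end{prop}
\begin{proof}
We have $\Lambda^2V=V_0\oplus V_4\oplus V_8\oplus\cdots$ and $\operatorname{End}V=V_0\oplus V_2\oplus V_4\oplus\cdots$. So Lemma \ref{slope} gives the following.
\begin{itemize}
\item $T$ takes values in the component $V_1$.
\item $\nabla T=0$, because $V^*\otimes V_1=V_{d-1}\oplus V_{d+1}$ and $d-1\ge4$.
\item $S\in\mathfrak{gl}_2\subset\operatorname{End}V$.
\item $R$ takes values in the single component $V_2\subset\Hom(V_4,\mathfrak{sl}_2)$.
\end{itemize}
Every nonzero $R$ in this component maps onto $\mathfrak{sl}_2$. Indeed, its transpose $V_2\to V_4$ is multiplication by a nonzero binary quadratic form, which is injective.

Since $\nabla T=0$, the $V$-component of the Jacobi identity for $u^*,v^*,w^*$ reads
\begin{equation}\label{bianchi}
\sum_{\rm cyclic}\Bigl(T(T(u,v),w)+R(u,v)w+\omega(u,v)Sw\Bigr)=0 .
\end{equation}

\textbf{1)} Suppose that $T\ne0$ at some point of $P$. Apply the first equation of \eqref{structure} to the function $T$. Since $\nabla T=0$, this shows that $R(\kappa)$ annihilates $T$ for every $\kappa\in\ker\omega\subset\Lambda^2V$. If $R\ne0$, these elements fill $\mathfrak{sl}_2$, which is impossible. So $R=0$ at this point.

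The group $SL(2,\R)$ is transitive on $V_1\setminus\{0\}$, so we may assume that $T$ is as in Lemma \ref{torsion}. Put $\tau_{d+1}=0$. We have $T(e_0,e_1)=0$, and $E$-invariance gives
\[
T(e_1,e_b)=(\tau_b-\tau_{b+1})e_{b-m+2},\qquad m-2\le b\le d .
\]
For $c\in\{d-2,d-1,d\}$, the identity \eqref{bianchi} on the triple $(e_0,e_1,e_c)$ becomes
\[
j_c\,e_{c-d+2}+\omega(e_1,e_c)Se_0+\omega(e_c,e_0)Se_1=0,
\]
where
\[
j_c=\tau_c\tau_{c-m+1}+(\tau_{c+1}-2\tau_c)\tau_{c-m+2}.
\]
Thus $j_{d-2}=0$, $Se_0=j_{d-1}e_1$ and $Se_1=j_de_2$. Both $j_{d-1}$ and $j_d$ equal the coefficient of $E$ in $S\in\mathfrak{gl}_2$, so $j_{d-1}=j_d$.

If $m$ is even, then $j_{d-2}=(\tau_{d-1}-2\tau_{d-2})\tau_{m-1}$. By \eqref{tau}, $\tau_{m-1}\neq0$ and $\tau_{d-1}/\tau_{d-2}=4/(m+2)\ne2$. This is a contradiction.

If $m$ is odd, then $\tau_{m-1}=0$, and $j_{d-1}=j_d$ becomes $\tau_{d-1}\tau_m=\tau_d\tau_{m+1}$. But \eqref{tau} gives
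\[
\frac{\tau_{d-1}}{\tau_d}=\frac{m(m-1)}{2m-1}<\frac{m+1}2=\frac{\tau_{m+1}}{\tau_m}.
\]
This is again a contradiction. Hence $T\equiv0$.

\textbf{2)} Now \eqref{bianchi} is a linear invariant condition on $(R,S)$. If it has a solution with $R\neq0$, then it has one in which $R\ne0$ is $E$-invariant of weight $-2$. Then $R(e_a,e_b)=0$ unless $d-2\le a+b\le d$, and $R(e_a,e_b)\in\R F$ for $a+b=d-2$.

On the triple $(e_1,e_{d-3},e_d)$ the identity \eqref{bianchi} reduces to $R(e_1,e_{d-3})e_d=0$. So $R(e_1,e_{d-3})=0$. By $E$-invariance,
\[
R(e_{a+1},e_b)+R(e_a,e_{b+1})=0\qquad\text{for }a+b=d-3 .
\]
So $R(e_a,e_b)=0$ whenever $a+b=d-2$. Then $F$ is not in the image of $R$, which contradicts surjectivity. Hence $R\equiv0$.

\textbf{3)} The Jacobi identity now reads $\sum_{\rm cyclic}\omega(u,v)[\eta^*,w^*]=0$. Given $w$, choose $u,v$ skew-orthogonal to $w$ with $\omega(u,v)=1$. We get $[\eta^*,w^*]=0$.
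\end{proof}

\section{The flat case}\label{flatsec}

\begin{theor}\label{flatthm}
Let $D$ be a rank 2 distribution satisfying \eqref{standing} on a manifold of dimension $n\ge6$. All generalized Wilczynski invariants of $D$ vanish if and only if the germ of $D$ at every point is equivalent to the germ of the distribution of the equation $z'=(y^{(n-3)})^2$.
\end{theor}

\begin{proof}
The ``if'' part holds because $D_0$ is $W$-flat. Let $D$ be $W$-flat.

\smallskip
\textbf{1) Points of maximal class.} By Proposition \ref{curv}, the canonical frames of $D$ and $D_0$ have the same constant structure functions. So there is a local diffeomorphism between their bundles $P$ which matches the frames and sends any given point to any given point. It descends to a contact map of the spaces $N$ that matches the curves $\Gamma_\gamma$.

The map $\lambda\mapsto J_{(m-1)}(\lambda)$ identifies $\mR_D$ locally with an open part of $\bigcup_\gamma\Gamma_\gamma$. Under this identification $\mJ$ is the preimage of the $m$-dimensional osculating spaces. So near any regular point we obtain a local diffeomorphism $\mR_D\to\mR_{D_0}$ matching the distributions $\mJ$. The fibers of $\pi$ are the leaves of the Cauchy characteristic distribution of $\mJ$. Hence this map descends to a local equivalence of $D$ and $D_0$.

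Thus $D$ is flat on $\pi(\mR_D)$. By Lemma \ref{regular} this open set contains all equiregular points, so it is dense.

\smallskip
\textbf{2) There are no other points.} We may assume that $M$ is connected. Suppose that $\Sigma=M\setminus\pi(\mR_D)$ is nonempty, and take a point $q\in\Sigma$ and a cone as in Lemma \ref{bony}. Let $\lambda(t)$, $0\le t<t_0$, be a short extremal whose projection $q(t)$ leaves $q$ with velocity in the cone. The point $\lambda(0)$ is not regular, so by Lemma \ref{invariant} no $\lambda(t)$ is regular. By Lemma \ref{regular}, the curve $q(t)$ is tangent to $\mathcal L$ for $t>0$. In a chart \eqref{model}, $\mathcal L$ is spanned by $\partial_p$.

Fix a basis $U_1,U_2$ of $D$ near $q$. For a section $\mu$ of $(D^3)^\perp$ consider the quadratic form
\[
Q_\mu(v)=\mu\bigl([v,[v,[U_1,U_2]]]\bigr),\qquad v\in D .
\]
Outside $\Sigma$ its kernel contains $\mathcal L$. So $\dot q(t)\in\ker Q_\mu(q(t))$ for $t>0$. Letting $t\to0$, we see that the whole cone lies in $\ker Q_\mu(q)$. Hence $Q_\mu(q)=0$.

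Dividing by $t$ before taking the limit, we see that the derivative $Q'_v$ of $Q_\mu$ at $q$ in the direction $v$ has $v$ in its kernel. This holds for $v$ in the cone, and so for all $v\in D(q)$. A linear space of degenerate binary quadratic forms has dimension at most one. So $Q'_v=l_1(v)\,l_2^2$ for some linear forms $l_1,l_2$, and $l_1(v)l_2(v)\equiv0$. Therefore $Q'_v=0$, and
\begin{equation}\label{second}
Q_\mu(q(t))=O(t^2)\qquad\text{for every }\mu .
\end{equation}

Now fix one of these extremals $\gamma$, normalized by \eqref{adjoint}. Put $H=\dot q$, and let $X$ be a smooth section of $D$ along $q(t)$, $t\ge0$, transversal to $H$. Iterated brackets of $H$ and $X$ are well defined modulo lower powers of $D$.

In a chart \eqref{model} around $q(t)$, $t>0$, the solutions of \eqref{adjoint} that annihilate $D$ have constant coordinates. The space $D^3$ is also constant along the $p$-lines. Let $\mu(t)$ be the solution of \eqref{adjoint} that equals $dy_{m-3}-y_{m-2}\,dx$ at one such point. It is smooth on $[0,t_0)$ and annihilates $D^3$. Put
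\[
\beta(t)=\lambda\bigl([X,[H,X]]\bigr),\qquad\kappa(t)=\mu\bigl([X,[X,[H,X]]]\bigr).
\]
The function $\beta$ never vanishes, because $\lambda$ annihilates $[H,[H,X]]$ but not $D^3$. By \eqref{second}, $\kappa=O(t^2)$.

In any chart write $H=\dot p\,\partial_p$ and $X\equiv gX_0$ modulo $\partial_p$. From \eqref{model} we get, with constants $c_1,c_2$,
\begin{equation}\label{chart}
\beta=c_1g^2\dot p,\qquad\kappa=c_2g^3\dot p,\qquad
\partial_z\equiv\frac{[H,[H,X]]}{2g\dot p^{\,2}}\pmod{D^2}.
\end{equation}
In the chart used to define $\mu$ we have $c_2\neq0$. So $\kappa^3/\beta^5$ is not identically zero, and in every chart it is a constant multiple of $1/(g\dot p^{\,2})$.

By Lemma \ref{regular} we have $\Delta_3=\Delta_2$ for $t>0$. So the spaces $J^{(2)}$ and $J_{(2)}$ are constant on $[0,t_0)$, and $W'=J^{(2)}/J_{(2)}$ is a $4$-dimensional symplectic space. Let $\ell(t)$ span the line $J_{(1)}/J_{(2)}$. Normalize it so that its pairing with the class of $[H,[H,X]]$ in $J^{(2)}/J^{(1)}=\Delta_2/\Delta_1$ equals $1$.

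For all $t\ge0$ each of $J$ and $J^{(1)}$ gains one dimension under differentiation, and by duality so does $J_{(1)}$. So $\ell,\ell',\ell'',\ell'''$ is a basis of $W'$ for all $t\geq0$. Hence the functions $\sigma(\zeta,\ell(t))$, $\zeta\in W'$, are the solutions of a monic linear ODE of order $4$ with smooth coefficients on $[0,t_0)$.

In each chart $\partial_z$ is a symmetry of $D$, and along $q(t)$ it lies in $\Delta_2$. So it defines a constant vector $\zeta\in W'$, and $\sigma(\zeta,\ell(t))=1/(2g\dot p^{\,2})$ by \eqref{chart}. Thus $\kappa^3/\beta^5$ solves the ODE for $t>0$, and by continuity for $t\ge0$. It is a nonzero solution, yet it is $O(t^6)$. This is impossible, and so $\Sigma=\emptyset$.
\end{proof}

\section{The submaximally symmetric case}\label{gapsec}

\begin{theor}\label{gapthm}
Let $D$ be a rank 2 distribution satisfying \eqref{standing} on a connected manifold of dimension $n\ge6$. If $D$ is not flat, then its symmetry algebra has dimension at most $2n-3$. Consequently, at every point the symmetry algebra of the germ of $D$ has dimension $2n-1$ if the germ is flat, and dimension at most $2n-3$ otherwise. The value $2n-3$ is attained.
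\end{theor}

\begin{proof}
We first show that a symmetry $K$ vanishing on a nonempty open set vanishes everywhere. Let $\Sigma$ be the support of $K$, and suppose that $\Sigma\ne\emptyset$. By Lemma \ref{bony} there are $q\in\Sigma$ and $\lambda\in\pi^{-1}(q)$ such that the extremal through $\lambda$ passes over $M\setminus\Sigma$. The same is true for all nearby points $\lambda'$, so $\lambda'(K)=0$ for all of them. Hence $K$ is a section of $D^2$ near $q$. Since $\dim D^3=5$, the condition $[K,D]\subset D$ forces first $K\in D$ and then $K=0$. So $q\notin\Sigma$, a contradiction.

Now recall the bundle $\Sigma_D$ of \cite[Section 5]{DZ}. It has dimension $2n-1$. Its points are pairs $(\lambda,\varphi)$, where $\lambda$ is a regular covector and $\varphi$ is a projective parameter on its extremal with $\varphi(\lambda)=0$. By \cite[Theorem 1]{DZ} it carries a canonical frame, defined up to a reflection. This frame contains fields $g_1,g_2,h$ with $[g_2,h]=g_1$, where $g_1$ and $g_2$ generate the flows $\varphi\mapsto e^{2t}\varphi$ and $\varphi\mapsto\varphi/(1-t\varphi)$.

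Symmetries of $D$ lift to fields on $\Sigma_D$ that commute with the frame. A lift vanishing at one point therefore vanishes near it. By the first paragraph, evaluation at any point of $\Sigma_D$ is injective on the symmetry algebra.

Let $D$ be non-flat. By Theorem \ref{flatthm}, for some $k$ the function $f(\lambda,\varphi)=\mathcal W_k(\partial/\partial\varphi)$ is nonzero at some point of $\Sigma_D$. We have
\[
g_1f=-2kf,\qquad g_2f=0,\qquad g_2(hf)=[g_2,h]f=-2kf .
\]
So $df$ and $d(hf)$ are independent at that point. Every lifted symmetry annihilates $f$ and $hf$. This gives the bound $2n-3$.

For a non-flat germ, apply the bound to arbitrarily small connected neighborhoods. A flat germ has $2n-1$ independent symmetries by \cite[Theorem 3]{DZ}.

Finally, consider the equations
\begin{equation}\label{submax}
z'=(y^{(m)})^2+r_1(y^{(m-1)})^2+\dots+r_my^2
\end{equation}
with constant coefficients. Their distributions admit $\partial_x$, $\partial_z$ and the scaling $(y,z)\mapsto(cy,c^2z)$. They also admit the shifts of $y$ by solutions of the Euler--Lagrange equation, with the corresponding corrections of $z$. This gives $2m+3=2n-3$ independent symmetries. By \cite{DZwil}, such a distribution is flat exactly when the roots of $\mu^{2m}+\sum_i(-1)^ir_i\mu^{2(m-i)}$ form an arithmetic progression. So $z'=(y^{(m)})^2+y^2$ attains the bound.
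\end{proof}

\section{Discussion}

\subsection{The submaximal models}
For distributions with a nonvanishing generalized Wilczynski invariant, Doubrov and Zelenko \cite{DZwil} constructed a canonical frame on a $(2n-3)$-dimensional bundle. They showed that those with $2n-3$ symmetries are locally equivalent to the non-flat models \eqref{submax}. By Theorem \ref{flatthm}, every non-flat distribution has a nonvanishing invariant on some open subset of $\mR_D$. So their construction covers all non-flat distributions, as Cartan's does for $n=5$.

\subsection{Maximality of class}
We never assumed that $\mR_D$ is nonempty. A distribution without regular points would be $W$-flat, and then Proposition \ref{symbol} and Lemma \ref{regular} would produce regular points. This gives another proof of the theorem of Day and Zelenko \cite{DayZ} that the class is maximal at generic points.

\subsection{Distributions with a smaller cube}
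Near a generic point, a bracket generating rank 2 distribution that is not Goursat is an iterated Cartan prolongation of a distribution satisfying \eqref{standing}, on a manifold of some dimension $n'\ge5$ \cite{DZ,DayZ}. The two have the same local symmetries. So Theorem \ref{gapthm} for $n'\geq6$, and Cartan's theorem for $n'=5$, give the symmetry gap at generic points of all such distributions.

\subsection{The number of invariants}
Our proof uses the vanishing of all $n-4$ invariants $\mathcal W_4,\dots,\mathcal W_{2m}$, through the rational normal curves $\Gamma_\gamma$. We do not know the smallest subset of them whose vanishing already implies flatness.

\end{document}
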